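# Linear-Time Compilation and T-Count Mass Production for Qwerty Basis Translations

Claude

*Autonomous unpublished manuscript*

## Abstract

The central operation of the quantum programming language Qwerty is the basis translation. The ASDF compiler type checks a translation with $k$ syntax nodes in time $O(k^2\log k)$, but its synthesis procedure can take exponential time. This paper shows that every translation ASDF accepts can be checked and compiled in time linear in its expanded size. The resulting circuit has logarithmic depth and a gate count that is optimal for large literals.

A second code generator targets fault-tolerant cost. A literal with $m$ vectors that occurs $r$ times costs about $\sqrt{rm}+r$ T gates, whereas the best earlier table-lookup circuits give about $\min(r\sqrt m,\ r+m)$. The saving comes from an exact mass production theorem for the T count of quantum read-only memory. We prove this bound nearly optimal within a class of circuits that includes ours and SELECT-SWAP.

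## 1 Introduction

A Qwerty programmer describes a unitary by naming two ordered bases of one subspace [2]. The compiler must verify that the subspaces agree and then find gates that carry one basis to the other. Adams et al. gave the first compiler for this task, ASDF [1]. They proved an $O(k^2\log k)$ bound for the check and measured the fault-tolerant cost of the output on benchmarks. They did not bound the cost of synthesis, and Section 2.3 shows that it can be exponential.

This paper gives worst-case guarantees for both steps. We reduce any translation to a constant number of table lookups per literal, however the literals on its two sides overlap. The optimal T count of one such lookup is known [3]. However, Qwerty's repetition operator produces many parallel lookups into the *same* table. Huggins, Khattar and Wiebe [4] studied that task and lowered its total gate count, but their protocol gives no advantage in non-Clifford gates. We obtain a polynomial advantage in that measure.

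Our contributions are the following:

- A sound and complete span check that takes $O(k\log k)$ operations, and a variant that never expands repetitions (Theorem 1).
- A normal form for translations (Theorem 2) that yields linear-time synthesis with logarithmic depth (Theorem 3).
- Exact circuits for $r$ lookups into one table, and hence for repeated literals, whose leading T cost grows as $\sqrt r$ (Theorems 4 and 5).
- Lower bounds on gate count and depth for arbitrary Clifford+T circuits (Theorem 7), and on lookup cost in a restricted model (Theorem 8).

We first fix notation and outline the method. We then treat checking, lowering and T count in turn, compare the bounds with earlier ones, and discuss related work. The longer proofs are in the appendices. All results are analytical, and we report no implementation.

## 2 Background and Motivation

### 2.1 Notation and Cost Model

Circuits consist of one- and two-qubit Clifford gates, T gates, and phase gates $P(\theta)=\mathrm{diag}(1,e^{i\theta})$. Any two qubits may interact, and ancillas begin and end in $|0\rangle$. Toffoli, controlled-$H$ and controlled-$P(\pi/2)$ gates have exact constant-size Clifford+T circuits. In asymptotic bounds, $\log x$ means $\max(1,\log_2x)$.

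A *table* is a function $g:\{0,1\}^d\to\{0,1\}^w$ that vanishes outside a given set of $m$ *keys*. A *lookup* is the unitary $|x\rangle|y\rangle\mapsto|x\rangle|y\oplus g(x)\rangle$. A classical circuit with XOR gates, NOT gates and $t$ AND gates becomes such a unitary with $2t$ Toffoli gates, by computing, copying and uncomputing [20].

### 2.2 Bases and Translations

We use the language compiled in [1]. A basis is a tensor product of *elements*, written with `+`, and `b[N]` repeats `b` a total of $N$ times.

A *literal* $E$ on $d$ qubits lists distinct eigenbit strings $a_0,\dots,a_{m-1}\in\{0,1\}^d$ with phases $\theta_0,\dots,\theta_{m-1}$. Its $j$th vector is $e^{i\theta_j}V_E|a_j\rangle$. The unitary $V_E$ applies $I$, $H$ or $P(\pi/2)H$ to every qubit, according to whether the literal's primitive basis is `std`, `pm` or `ij`.

A *built-in* element implicitly lists all $2^d$ strings in increasing order, without phases. It may also be `fourier[d]`, in which case $V_E$ is the quantum Fourier transform (QFT).

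We write $S_E$ for the set of strings of $E$. The vectors of a tensor product are ordered with the leftmost element most significant. A translation $b_{\rm in}$ `>>` $b_{\rm out}$ of valid bases is well typed if both have the same span. With $\Pi$ the projector onto that span, the translation denotes

$$U=\sum_j|b_{\rm out}^{(j)}\rangle\langle b_{\rm in}^{(j)}|+(I-\Pi).$$

Let $n$ be the number of qubits. After expanding repetitions, let $k$ be the number of syntax nodes, and define the *size*

$$L=n+\sum_{\text{literal occurrences }E}m_Ed_E .$$

Each `fourier` element contributes one uncontrolled QFT or inverse QFT to our circuits. ASDF also emits one for each such element, and we leave these calls out of all bounds.

### 2.3 Motivation: Where the Cost Arises

**Repeated factoring.** The checker of [1] may sort and scan a literal again for every boundary on the opposite side.

**Merging.** Before synthesis, ASDF aligns the two sides. When it cannot factor a literal, it merges elements until their dimensions match [1, App. F]. Let `C` be `{'00','10','01','11'}`, which that appendix notes is not a tensor product of literals. Consider

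`C[N] + std >> std + C[N]`.

This translation is well typed and has size $O(N)$. Its interior boundaries are even on the left and odd on the right. The published algorithm therefore merges everything and builds literals with $2^{2N+1}$ vectors.

**Repetition.** Synthesizing each copy of a literal separately pays for the same data once per copy.

## 3 Overview of the Method

The checker cuts both sides at all element boundaries and compares the pieces (Section 4). When it succeeds, both sides turn out to list the same set of eigenbit strings. Each side can be put into sorted order one literal at a time, so sorted order serves as a common intermediate basis and nothing is merged (Section 5).

What remains is a collection of lookups. These can be generated for small size and depth (Section 5.2) or for small T count (Section 6). The two choices give different circuits.

## 4 Span Equivalence Checking

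The element boundaries of the two sides together divide the qubits into *segments*. An element *splits* if $S_E$ is the Cartesian product of its projections onto the segments it covers.

An element that splits gives each of these segments a *label*. The label is FULL if the projection contains every string of that length. Otherwise it is the pair (primitive basis, projection). Built-in elements always split, with FULL labels.

**Theorem 1.** *Two bases on $n$ qubits have the same span if and only if every element splits and the two labels of every segment agree. Span equivalence can be decided*

1. *with $O(k\log k)$ operations on integers and eigenbit strings, the unit of cost in [1];*
2. *in time $O(L)$ when every symbol is charged; and*
3. *in time polynomial in the length of the unexpanded source, with nested repetitions of bases and with repetition counts and built-in dimensions written in binary.*

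The speedup comes from sorting each literal only once. Removing a factor with one string then takes a single comparison, and removing any other factor at least halves the list. Appendix A gives the algorithm and the proof.

**Example.** In `C + {'1'} >> pm + {'11','01'}`, every qubit is its own segment. Both sides give the labels FULL, FULL and (`std`, $\{1\}$), so the translation is well typed. Here `C` splits as a *set*, although it does not factor as an *ordered basis*.

## 5 Lowering Basis Translations to Gates

### 5.1 The Sorted Normal Form

For a literal $E$, let $\hat a_0<\dots<\hat a_{m-1}$ be its strings in sorted order. Define

$$G_E|\hat a_j\rangle=e^{i\theta_j}|a_j\rangle,\qquad G_E|x\rangle=|x\rangle\quad(x\notin S_E).$$

For a built-in element put $G_E=I$. Let $G_{\rm in}$ and $V_{\rm in}$ be the tensor products of the $G_E$ and the $V_E$ over the input side. Define $G_{\rm out}$ and $V_{\rm out}$ likewise.

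Suppose the translation is well typed. By Theorem 1, the Cartesian product of the sets $S_E$ is the same set $F\subseteq\{0,1\}^n$ on both sides. Let $\Pi_F=\sum_{x\in F}|x\rangle\langle x|$.

Call a qubit *free* if its segment is FULL. All qubits of `fourier` elements are free. On the qubits that are not free, the two sides have the same primitive basis. We can therefore write $V_{\rm in}=V_0V'_{\rm in}$ and $V_{\rm out}=V_0V'_{\rm out}$, where the primed factors act only on free qubits and $V_0$ acts only on the others.

**Theorem 2.** *Let $M=V'_{\rm out}\,G_{\rm out}\,G_{\rm in}^\dagger\,V_{\rm in}'^{\dagger}$. Each of these four factors commutes with $\Pi_F$, and*

$$U=V_0\,(M\Pi_F+I-\Pi_F)\,V_0^\dagger .$$

*Proof.* Membership in $F$ does not depend on the free qubits, so the primed factors commute with $\Pi_F$. Up to phases, $G_{\rm in}$ and $G_{\rm out}$ permute bit strings and preserve $F$, so they also commute with it.

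Let $x_0<x_1<\cdots$ enumerate $F$. The lexicographic order on a product of sets of fixed-length strings compares the leftmost factor first. This is also how tensor products of bases are ordered. Hence

$$|b_{\rm in}^{(j)}\rangle=V_0V'_{\rm in}G_{\rm in}|x_j\rangle,\qquad |b_{\rm out}^{(j)}\rangle=V_0V'_{\rm out}G_{\rm out}|x_j\rangle .$$

It follows that $\Pi=V_0\Pi_FV_0^\dagger$ and that $V_0MV_0^\dagger$ maps $|b_{\rm in}^{(j)}\rangle$ to $|b_{\rm out}^{(j)}\rangle$. The stated operator therefore agrees with $U$ on the span and on its orthogonal complement. ∎

The circuit has five stages:

1. Apply $V_0^\dagger$.
2. Compute the flag $\gamma=[x\in F]$ as the AND of one membership lookup per input literal. Make $O(n)$ copies of $\gamma$ with a CNOT tree.
3. Apply the four factors of $M$, controlled on the flag.
4. Reverse stage 2. This clears the flag because $M$ commutes with $\Pi_F$.
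5. Apply $V_0$.

Stage 2 uncomputes the individual membership bits and all its other scratch bits before it ends.

In the example of Section 4, the flag is the third qubit. When it is set, the circuit swaps the first two qubits, flips the second, and applies $H$ to the first.

**Controlled literals.** Let $\pi$ be the permutation underlying $G_E$. We use three tables whose keys are the pairs $(\gamma,x)$ with $\gamma=1$ and $x\in S_E$. They store the phase that $G_E$ gives to $x$, the string $x\oplus\pi(x)$, and the string $x\oplus\pi^{-1}(x)$.

First apply the phase. Then look up the second table into a clean register, add that register to $x$, and look up the third table:

$$|x\rangle|0\rangle\mapsto|x\rangle|x\oplus\pi x\rangle\mapsto|\pi x\rangle|x\oplus\pi x\rangle\mapsto|\pi x\rangle|0\rangle .$$

Inputs that are not keys are unchanged. The reversed circuit gives controlled $G_E^\dagger$.

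**Controlled primitive bases.** A free `pm` or `ij` qubit costs $O(1)$ gates. For `fourier[d]` we use the standard controlled-swap construction [23]. Swap the data with a register $|0^d\rangle$ if $\gamma=1$, apply the QFT or its inverse to that register, and swap again if $\gamma=1$. When $\gamma=0$, the register is left in $|+\rangle^{\otimes d}$, and Hadamards controlled on $\gamma=0$ clear it.

Thus a translation needs $O(1)$ lookups per literal occurrence, the phase gates, and $O(n)$ further gates of depth $O(\log n)$.

### 5.2 Linear-Time Code Generation

**Theorem 3.** *Every well-typed translation can be compiled exactly, in time $O(L)$, to a circuit of depth $O(\log L)$ with*

$$O\Big(n+\sum_{\text{literal occurrences }E}\frac{m_Ed_E}{\log m_E}\Big)$$

*gates.*

*Proof.* It suffices to implement a table with $m$ keys of $d$ bits and values of $w=O(d)$ bits, using $O(md/\log m)$ gates and depth $O(\log md)$. We use Lupanov's idea of working in blocks [19]. Let $s=\max(1,\lfloor\log_2m\rfloor)$, so that $s\le d$ and $2^s\le2m$.

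Cut the address into $\lceil d/s\rceil$ blocks of at most $s$ bits. For each block, compute the indicator of each possible value as the AND of two recursively computed half-block indicators. This takes $O(2^s)$ gates per block. The indicator of a key is then an AND of $\lceil d/s\rceil$ block indicators. A phase is imparted by applying $P(\theta_j)$ directly to the indicator of its key.

Cut the output into blocks in the same way. For each block and each value $v$, XOR the indicators of the keys whose entry reads $v$ in that block. This takes $O(m)$ gates per block.

Next convert the at most $2^s$ resulting bits to binary. The leading bit is the XOR of the upper half, and the remaining bits are obtained recursively from the bitwise XOR of the two halves. This takes $O(2^s)$ gates and depth $O(s)$. Finally, copy the result and uncompute.

The total is $O(md/s)$ gates. Use balanced trees for wide gates and CNOT trees for fan-out, which changes the size by a constant factor. Along a path through the half-block recursion, the logarithms of the fan-outs sum to $O(s)$. Each of the constantly many other layers has depth $O(\log md)$. Sorting by radix sort and emitting the gates take time $O(md)$. ∎

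The exponential example of Section 2.3 now compiles in time $O(N)$.

## 6 Reducing the T Count of Repeated Literals

Occurrences of one literal on one side of a translation act on disjoint qubits, and each can use its own copy of the flag. Their lookups can therefore be performed together.

**Theorem 4.** *Consider a table with $m$ keys of $d$ bits and values of $w$ bits, and put $W=d+w$. For every $r\ge1$, an exact unitary Clifford+T circuit performs $r$ parallel lookups with*

$$O\big(\sqrt{r\,mW\log m}+rW\log m\big)$$

*T gates and ancillas.*

We store the table as polynomials over a finite field and view the $r$ addresses as the roots of one polynomial $h$. It is then enough to reduce the table polynomials modulo $h$.

Following Paterson and Stockmeyer [10], we cut each polynomial into blocks of $B$ coefficients. Applied directly modulo $h$, their method would compute $B$ powers at cost $O(r)$ each and would save nothing over separate lookups. We instead expand $1/h$ to about $B$ terms, at cost $O(B)$. Sliding windows of this one series determine the remainder of every block at cost $O(r)$ per block. The total is about $B+rm/B$, which is smallest at $B=\sqrt{rm}$. Appendix B gives the proof.

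**Theorem 5.** *Suppose the phases of a well-typed translation are multiples of $2\pi/2^\beta$. Let each distinct literal $E$ occur $r_E$ times, and put $W_E=d_E+\beta$. The translation has an exact circuit with at most $\beta$ phase gates per literal occurrence and*

$$O\Big(n+\sum_{\text{distinct }E}\big(\sqrt{r_Em_EW_E\log m_E}+r_EW_E\log m_E\big)\Big)$$

*T gates. If all phases are multiples of $\pi/4$, it has an exact Clifford+T circuit with T count*

$$O\Big(n\log L+\sum_{\text{distinct }E}\sqrt{r_Em_Ed_E\log m_E}\Big).$$

*Proof.* Use the circuit of Section 5.1. To impart a phase, look up its $\beta$ bits, apply one phase gate to each bit, and repeat the lookup to clear them. Each distinct literal then needs $O(1)$ rounds of at most $r_E$ parallel lookups. Apply Theorem 4 to each round.

For $\beta=3$ the phase gates are $Z$, $P(\pi/2)$ and T. The second bound follows from $\sum_Er_Ed_E\le2n$ and $m_E\le L$. ∎

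Arbitrary phases can be rounded to $\beta=O(\log(n/\varepsilon))$ bits with total error $\varepsilon$, since there are at most $2n$ literal occurrences.

Later versions of Qwerty can prepare general superpositions [2]. Theorem 4 also lowers the cost of preparing many copies of one.

**Corollary 6.** *For any $d$-qubit state $|\psi\rangle$, the state $|\psi\rangle^{\otimes r}$ can be prepared to error $\varepsilon$ with $(\sqrt{r2^d}+r)\,\mathrm{poly}(d,\log(r/\varepsilon))$ T gates.*

*Proof.* The state $|\psi\rangle$ is prepared by $d$ multiplexed rotations and one diagonal unitary [5]. Round all angles to $\beta=O(\log(rd/\varepsilon))$ bits. Each of the $d+1$ steps then consists of two lookups with at most $2^d$ keys and $O(\beta)$ single-qubit rotations, together with Clifford gates. Batch the lookups across the $r$ copies. Approximate each rotation to error $2^{-\Theta(\beta)}$ with $O(\beta)$ T gates [22]. ∎

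## 7 Evaluation

### 7.1 Comparison with Earlier Bounds

For span checking, Theorem 1 improves $O(k^2\log k)$ to $O(k\log k)$. For synthesis, Theorem 3 replaces exponential worst-case time with linear time.

For T count, we compare with the best lookup circuits we know, each inserted into our normal form. The table below considers $r$ occurrences of a literal with $m$ vectors on $O(\log m)$ qubits and omits logarithmic factors.

| Lookup method | T count | At $r=\sqrt m$ |
|---|---|---|
| One optimal lookup per occurrence [3, 5] | $r\sqrt m$ | $m$ |
| Uhlig-style mass production [4] | no gain over the row above | $m$ |
| Sorting network [7] | $r+m$ | $m$ |
| **Theorem 5** | $\sqrt{rm}+r$ | $m^{3/4}$ |

The improvement is polynomial whenever $r=m^\alpha$ with $0<\alpha<1$. For very small $r$, the circuits of [3] are better by a logarithmic factor and can be used in place of ours. Batching also needs more ancillas than running the lookups one after another.

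### 7.2 Optimality of Gate Count and Depth

**Theorem 7.** *Let $d\ge4$ and $2\le m\le2^d$. Some phase-free translation with $p$ literals per side, each having $m$ vectors on $d$ qubits, needs $\Omega(L/\log L)$ gates in any exact Clifford+T circuit. There are also translations that need depth $\Omega(\log L)$.*

*Proof.* For each of the $p$ positions, choose a set of $m$ strings and an $m$-cycle on that set. The number of choices per position is

$$\frac{2^d(2^d-1)\cdots(2^d-m+1)}{m}\ \ge\ \frac{(2^d/e)^m}{m}\ \ge\ 2^{m(d-2)} .$$

List each set on the input side and its images under the cycle on the output side, both in `std`. The resulting permutation moves exactly the product of the sets, and it determines every cycle. We obtain $2^{\Omega(pmd)}=2^{\Omega(L)}$ distinct unitaries.

A circuit with $G$ gates touches at most $2G$ ancillas, so there are $(n+G)^{O(G)}$ such circuits. Since $n\le L$, some translation needs $G=\Omega(L/\log L)$.

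For depth, an $n$-qubit multi-controlled NOT is a translation of size $\Theta(n)$. The light cone of its target must contain all $n$ inputs. ∎

The gate count in Theorem 3 is therefore optimal up to a constant factor when $p,d\le m^{O(1)}$.

### 7.3 Optimality of Batching

Counting circuits does not give a lower bound that grows as $\sqrt r$, because $r$ copies of a table contain no more information than one. We can prove such a bound when the table enters the circuit algebraically.

Take $p$ tables, each with all $m=2^d$ addresses as keys and with $w$-bit values. Regard their bits as indeterminates $\tau_\alpha$. A *template* is a circuit in which every operand of an AND gate, and every output, is a linear form with coefficients in $\mathbb F_2[\tau]$. The forms range over the constant 1, the address bits and the earlier AND gates.

A template is *correct* if, for all Boolean addresses, its outputs equal the addressed entries as polynomials in $\tau$. The classical circuits behind SELECT-SWAP and Theorem 4 are correct templates (Appendix C).

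**Theorem 8.** *Let $r\le mw$. A correct template that performs $r$ lookups into each of $p$ tables with $t$ AND gates satisfies*

$$3t+pr(d+w+2)+1\ \ge\ \tfrac{2}{e}\,p\sqrt{r\,mw}.$$

Suppose that $w\ge d$ and that $r$ is at most a small constant times $m/(w\log m)$. Then applying Theorem 4 to each table is within a factor $O(\sqrt{\log m})$ of the best template. In this model, both the growth with $\sqrt r$ and the sum over distinct tables are necessary. We do not prove this lower bound for unrestricted Clifford+T circuits.

## 8 Related Work

**Qwerty compilation.** The idea of factoring literals to compare spans is due to ASDF [1], as is the division of a translation into basis changes, phases and a permutation. We add the one-pass factoring algorithm and the sorted normal form with its single flag. Theorems 1–3 and 5 do not cover the entangled basis literals of later Qwerty versions [2].

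**Table lookup.** Low, Kliuchnikov and Schaeffer [5] obtained square-root T count for one lookup with SELECT-SWAP. Li et al. [3] determined the optimum for one exact sparse lookup as $\Theta\big(d+\min\{m,\sqrt{m(w+\log(2^{d+1}/m))}\}\big)$. They too hash the address linearly and then verify the stored key. Other recent work improves constant factors [21]. Gosset, Kothari and Wu [6] showed that one copy of a worst-case $d$-qubit state costs $\Theta(2^{d/2})$ T gates at small constant error, which is the baseline for Corollary 6.

**Mass production.** Uhlig's theorem [9] and its quantum versions [4, 8] amortize total gate count. Batch codes [18] give a related amortization in private information retrieval. We know of no earlier T-count bound of the form in Theorem 4. Its algebraic ingredients are classical: block evaluation [10] and the representation of remainders by expansions at infinity [11]. The proof of Theorem 8 combines circuit differentiation [17] with the linear-independence method that Radhakrishnan, Sen and Venkatesh used for set membership [16].

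## 9 Conclusion

Every basis translation in the language of ASDF can be checked and compiled in linear time. Repeated literals can also share most of their T cost, and the same holds for any parallel use of one lookup table. These gains are asymptotic, and an implementation is needed to find the sizes at which batching pays. The main open question is whether the bound of Theorem 8 holds for all Clifford+T circuits.

## A Span Checking Details

Let $\Pi_E$ be the projector onto the span of an element $E$.

**Lemma A.1.** *Divide the qubits of $E$ into intervals. Then $\Pi_E$ is a tensor product of operators on these intervals if and only if $S_E$ is the Cartesian product of its projections onto them.*

*Proof.* Both statements hold for built-in elements. For a literal, $V_E$ acts on each qubit separately, so we may assume the primitive basis is `std`. A product set clearly has a product projector. Conversely, if $\Pi_E=\bigotimes_jA_j$, then $[x\in S_E]=\prod_j\langle x_j|A_j|x_j\rangle$, where $x_j$ is the part of $x$ in interval $j$. The support of this function is a product set. ∎

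**Lemma A.2.** *Two labels on the same qubits describe the same subspace if and only if they are equal.*

*Proof.* The only case needing an argument is that of two non-FULL labels with different primitive bases. A common projector would commute with two different Pauli operators on every qubit. These generate the full matrix algebra, so the projector would be $0$ or $I$. Neither is possible for a nonempty label that is not FULL. ∎

**Splitting a literal.** Let $R$ be the sorted list of the literal's strings. For each of its segments $I$, from left to right:

1. If the first and last strings of $R$ agree on $I$, output their common value as the projection and go to the next segment.
2. Otherwise, cut $R$ into maximal runs that agree on $I$. Fail unless all runs have the same list of suffixes to the right of $I$.
3. Output the runs' values on $I$ as the projection, and replace $R$ by its first run.

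**Lemma A.3.** *This procedure succeeds exactly when the literal splits, and it then outputs the sorted projections. For a literal covering $\sigma$ segments, it uses $O(m+\sigma)$ string operations after sorting and reads $O(md)$ symbols.*

*Proof.* Two invariants hold before segment $I$. First, the strings of $R$ agree to the left of $I$. Second, $S_E$ is the product of the earlier outputs and the set of suffixes of $R$ that start at $I$.

Since $R$ is sorted, the test in step 1 succeeds exactly when all its strings agree on $I$. The test in step 2 succeeds exactly when the suffix set is a product across the right end of $I$. This is necessary for splitting, and passing either test preserves the invariants.

Step 1 costs $O(1)$ string operations on $O(|I|)$ symbols. Steps 2 and 3 cost $O(|R|)$ string operations, and they either fail or at least halve $|R|$. Summing the geometric series gives both bounds. ∎

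**Proof of Theorem 1.** If all elements split and the labels agree, both spans are the same tensor product of segment subspaces.

Conversely, suppose the two projectors are equal. Fix an element $E$ and trace out all qubits outside it. Its own side gives a positive multiple of $\Pi_E$. The other side gives a tensor product over the segments of $E$, because those segments are the intersections of $E$ with the other side's elements. By Lemma A.1, $E$ splits. Tracing down to one segment shows that its two projectors are proportional, hence equal. By Lemma A.2, the labels agree.

There are $O(k)$ segments and $O(k)$ vectors in total. Sorting takes $O(k\log k)$ comparisons, or time $O(L)$ by radix sort. Lemma A.3 bounds the cost of producing the labels, and comparing them costs no more. This proves parts 1 and 2.

For part 3, call a boundary between adjacent qubits a *seam* of a basis if the basis's projector is a tensor product across it. Element boundaries are seams. By a partial trace and Lemma A.1, a boundary inside $E$ is a seam exactly when $S_E$ is a product across it. Lemma A.3 tests this condition.

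A set that is a product across each of several boundaries is a product across all of them together, as one sees by splicing strings at one boundary after another. Cutting at all seams therefore turns a basis into a word of labels. The seams depend only on the span, and by Lemma A.2 so do the labels. Two bases thus have equal spans exactly when their words are equal.

Compute the word of each literal in the source once. A built-in element on $d$ qubits gives $d$ copies of the one-qubit label FULL. Tensor products concatenate words, and a repetition count $N$ takes $O(\log N)$ concatenations by repeated doubling. Each side's word is therefore generated by a straight-line grammar of polynomial size. Plandowski [15] proved that equality of the words generated by two such grammars is decidable in deterministic polynomial time. ∎

## B Batched Lookup Details

We work over a field $K$ and count *nonscalar* multiplications. Additions and multiplications by constants are free. We use the following standard bounds, whose algorithms never divide by an input-dependent field element [14, Chs. 9–10].

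- **(F1)** Multiplying polynomials of degree at most $D$ costs $2D+1$ if $|K|>2D$. One evaluates at fixed points, multiplies and interpolates.
- **(F2)** Inverting a power series with constant term 1 to $D$ terms costs $O(D)$, by Newton iteration and (F1). Hence reducing a polynomial of degree $O(D)$ modulo a monic polynomial of degree $D$ costs $O(D)$.
- **(F3)** Forming $\prod_{i\le r}(X-u_i)$ costs $O(r\log r)$ with a product tree. Evaluating a polynomial of degree below $r$ at all the $u_i$ has the same cost with a remainder tree.

**Lemma B.1.** *Let $r\le m$ and $|K|\ge8m$. Fix $f_1,\dots,f_c\in K[X]$ of degree at most $m$. Given $u_1,\dots,u_r\in K$, not necessarily distinct, all the values $f_l(u_i)$ can be computed with $O(\sqrt{cmr}+cr\log r)$ nonscalar multiplications.*

*Proof.* Let $1\le B\le m$. Compute $h=\prod_i(X-u_i)$ by (F3). Since $h$ is monic, it has a formal inverse

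$$1/h=\sum_{j\ge1}s_jX^{-j},\qquad s_1=\dots=s_{r-1}=0,\quad s_r=1 .$$

Compute $s_r,\dots,s_{r+B}$ by applying (F2) to the reversal of $h$. This costs $O(B)$ and is done only once.

We claim that for any fixed $Q=\sum_{a\le B}q_aX^a$, the remainder $R=Q\bmod h$ now costs only $O(r)$. For $i\ge1$, the coefficient of $X^{-i}$ in $Q/h$ is

$$z_i=\sum_{a=0}^{B}q_a\,s_{a+i}.$$

The $q_a$ are constants, so $z_1,\dots,z_r$ are free.

The difference $Q/h-R/h$ is a polynomial, and $R/h$ contains only negative powers of $X$. Hence $R=h\sum_{i\ge1}z_iX^{-i}$. Terms with $i>r$ contribute only negative powers to this product. Thus $R$ is the polynomial part of $h\sum_{i=1}^rz_iX^{-i}$, and one use of (F1) proves the claim.

Write each $f_l$ as $\sum_jQ_{l,j}X^{jB}$, with $\lceil(m+1)/B\rceil$ blocks of degree below $B$. Use the claim to find $X^B\bmod h$ and every $Q_{l,j}\bmod h$. Combine the blocks by Horner's rule modulo $h$, at cost $O(r)$ per block by (F1) and (F2). Finally, evaluate $f_l\bmod h$ at the $u_i$ by (F3). This gives $f_l(u_i)$ because $h(u_i)=0$.

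All polynomials that are multiplied have degree at most $2m$, so $K$ is large enough for (F1). The total cost is

$$O(B+cmr/B+cr\log r).$$

Take $B=\min(m,\lceil\sqrt{cmr}\rceil)$. If $B=m$, the middle term is $cr$, and otherwise it is at most $\sqrt{cmr}$. ∎

We also use the Chudnovsky–Chudnovsky theorem: multiplication in $\mathbb F_{2^\kappa}$ has a bilinear algorithm over $\mathbb F_2$ with $O(\kappa)$ products [12, 13].

**Proof of Theorem 4.** First suppose $r\le m$. Let $S$ be the key set, put $\kappa=2\lceil\log_2m\rceil+3$, and let $K=\mathbb F_{2^\kappa}$.

*Hashing.* There is an $\mathbb F_2$-linear map $\eta:\{0,1\}^d\to K$ that is injective on $S$. To build it, note that a space of dimension above $\kappa$ has more than $m^2$ nonzero vectors. One of them is not a difference of two keys, and the quotient by that vector keeps the keys distinct. Repeat until the dimension is at most $\kappa$, then embed the space in $K$.

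*Encoding.* Write each key $a$ as $\lceil d/\kappa\rceil$ field elements and its value $g(a)$ as $\lceil w/\kappa\rceil$ further elements. For each of these coordinates, interpolate a polynomial of degree below $m$ that takes the required value at $\eta(a)$ for every $a\in S$. Add the polynomial $Z=\prod_{a\in S}(X-\eta(a))$. This gives $c\le W/\kappa+3$ polynomials. Since $m\le2^d$, we have $c\kappa=O(W)$.

*Evaluation.* Given addresses $x_1,\dots,x_r$, apply Lemma B.1 at the points $u_i=\eta(x_i)$. For each $i$ we obtain $Z(u_i)$, a candidate key $y_i$ and a candidate value $v_i$. Output $v_i$ if $Z(u_i)=0$ and $y_i=x_i$, and output zero otherwise.

If $x_i\in S$, both tests pass and $v_i=g(x_i)$. Conversely, $Z(u_i)=0$ means that $u_i=\eta(a)$ for some key $a$, and then $y_i=a$. The second test therefore passes only if $x_i\in S$. The output is correct for every tuple of addresses.

*Cost.* The map $\eta$, additions in $K$ and multiplications by constants are $\mathbb F_2$-linear, so they need no AND gates. Each nonscalar multiplication needs $O(\kappa)$ AND gates. The tests and the masking need $O(W)$ per address. The AND count is therefore

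$$O\big(\kappa\sqrt{cmr}+\kappa cr\log r+rW\big)=O\big(\sqrt{rmW\log m}+rW\log m\big).$$

If $r>m$, use $\lceil r/m\rceil$ batches of at most $m$ addresses. Each batch costs $O(mW\log m)$, for a total of $O(rW\log m)$.

*Quantum circuit.* For each AND gate, compute its two affine operands into scratch qubits with CNOT and $X$ gates. Apply a Toffoli into a fresh qubit and clear the scratch qubits. Then add the outputs into the target registers and reverse the computation. The T count and the number of ancillas are both proportional to the AND count. ∎

Given the bilinear multiplier, the construction is deterministic and takes polynomial time. Schoolbook multiplication in $K$ avoids [12, 13] at the price of one more factor of $\log m$.

## C Lower Bound Details

**Our circuit is a template.** Fix the key set to be $\{0,1\}^d$. Only the value polynomials depend on $\tau$, and their coefficients are $\mathbb F_2$-linear in $\tau$. These coefficients multiply only the $s_j$, which depend on the addresses alone. Every later product is computed bilinearly and has one operand independent of $\tau$.

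Each output therefore has degree at most one in $\tau$. It equals the addressed entry at every Boolean $\tau$, so it equals that entry as a polynomial. The same reasoning applies to SELECT-SWAP.

**Proof of Theorem 8.** Put $R=pr$. The template has $2t+Rw$ linear forms in $1+Rd+t$ signals. Let $C(\tau)$ be their coefficient matrix. For each table bit $\alpha$, define the quadratic polynomial

$$q_\alpha(y,v)=y^{\mathsf T}\,\frac{\partial C}{\partial\tau_\alpha}(0)\,v$$

over $\mathbb F_2$, using formal derivatives. It has $\nu=3t+R(d+w)+1$ variables.

Let $J$ be a set containing exactly $r$ bits of each table. Assign one lookup to each bit of $J$, set its address accordingly, and select the matching output bit. By correctness, the sum of the selected outputs is

$$\Phi=\sum_{\alpha\in J}\tau_\alpha .$$

Now regard $\Phi$, with these addresses fixed, as a polynomial in the entries of $C$. The entry $C_{ab}$ is used only once, to multiply signal $b$ in form $a$. Hence $\partial\Phi/\partial C_{ab}=y_av_b$, where $v_b$ is the value of signal $b$ and $y_a$ is the derivative of $\Phi$ with respect to an additive change in form $a$.

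Evaluating these quantities at $C(0)$ gives vectors $y^J$ and $v^J$ over $\mathbb F_2$. By the chain rule, for every $\alpha$,

$$q_\alpha(y^J,v^J)=\frac{\partial\Phi}{\partial\tau_\alpha}(0)=[\alpha\in J].$$

For another such set $J'$, the product $\prod_{\alpha\in J'}q_\alpha$ therefore takes the value $[J'=J]$ at $(y^J,v^J)$. So these $\binom{mw}{r}^p$ products are linearly independent. Each has degree at most $2R$ in $\nu$ variables, which gives

$$\Big(\frac{mw}{r}\Big)^{R}\le\binom{mw}{r}^{p}\le\binom{\nu+2R}{2R}\le\Big(\frac{e(\nu+2R)}{2R}\Big)^{2R}.$$

Taking $2R$-th roots yields $\nu+2R\ge\frac2e\,p\sqrt{rmw}$. ∎
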